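\documentclass[a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumerate}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand*{\indbr}[1]{1_{\{#1\}}}
\DeclareMathOperator{\EE}{\mathbb{E}}
\newcommand*{\RR}{\mathbb{R}}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\vphi}{\varphi}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Med}{Med}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}
\newcommand*{\calTbar}{\overline{\mathcal{T}}}
\newcommand*{\Tb}{\overline{\mathbf{T}}\vphantom{\mathbf{T}}}
\newcommand*{\LS}{\mathbf{LS}}
\newcommand*{\Out}{\mathbf{O}}
\newcommand*{\Inn}{\mathbf{I}}

\begin{document}

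\title[Convex log-Sobolev inequalities in arbitrary dimension]{A characterization of convex log-Sobolev inequalities in arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 60E15. Secondary: 26B25, 26D10, 52A20.}
\keywords{Concentration of measure, convex functions, convex distance inequality, log-Sobolev inequality, weak transport-entropy inequalities.}

\begin{abstract}
We characterize the probability measures on $\RR^n$ which satisfy a modified logarithmic Sobolev inequality for convex functions, with no restriction on the rate of growth of the cost. The criterion involves only the measures of convex sets and of their parallel sets, and it determines the best constant up to a universal factor. It is enough to test half-spaces if and only if $n\le 2$. This extends a theorem of Shu and Strzelecki on the real line.

We characterize the weak transport-entropy inequalities in the same way. As a consequence, $\Tb^-$ implies $\Tb^+$ in every dimension, with an optimal loss of order $n/\log n$ for the quadratic cost, while the converse fails already on the line.
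\end{abstract}

\maketitle

\section{Introduction and main results}

Fix a Borel probability measure $\mu$ on $\RR^n$. We call $H:\RR^n\to[0,\infty]$ a \emph{cost} if it is even, convex, lower semicontinuous and finite near the origin, $H(0)=0$, and $H(q)\to\infty$ as $|q|\to\infty$. The measure $\mu$ satisfies the \emph{convex log-Sobolev inequality} $\LS(H,c)$ if, for every smooth convex $f$ such that $H(c\nabla f)$ is bounded, the function $e^f$ is integrable and
\begin{equation}\label{eq:LS}
\Ent_\mu(e^f):=\int fe^f d\mu-\int e^fd\mu\,\log\int e^fd\mu\le\int H(c\nabla f)e^f d\mu .
\end{equation}
For finite $H$ this means that $\mu$ has all exponential moments and that \eqref{eq:LS} holds for smooth convex Lipschitz functions.

Inequalities of this kind tensorize, and so they lead to dimension-free bounds for the upper tails of convex functions, in the spirit of Talagrand \cite{Tal} and Maurey \cite{Mau}. Most of what is known about the measures which satisfy them concerns the real line. There, sufficient conditions are due to Adamczak \cite{Ad}, Adamczak and Strzelecki \cite{AS15}, and Gozlan, Roberto, Samson, Shu, and Tetali \cite{GRSST}. The weaker convex Poincar\'e inequality was characterized by Bobkov and G\"otze \cite{BG} (see also \cite{FMNW,GRSST}).

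The closest result to ours is the following theorem of Shu and Strzelecki \cite[Theorem~1.1]{SS}. For a probability measure $\nu$ on $\RR$, let $U_\nu$ be the left-continuous non-decreasing map which pushes $\tau(dx)=\frac12e^{-|x|}dx$ forward to $\nu$. Let $n=1$ and $H(q)=q^2/4$ for $|q|\le2t_0$. Assume that $H$ and its Legendre transform $\theta$ are finite, and that
\begin{equation}\label{eq:scaling}
H(sq)\le As^\alpha H(q),\qquad q\in\RR,\ s\in[0,1],
\end{equation}
for some $A\ge1$ and $\alpha\in(1,2]$. Then $\LS(H,c)$ holds for some $c$ if and only if, for some $b>0$,
\begin{equation}\label{eq:SS}
U_\mu(x+h)-U_\mu(x)\le \tfrac1b\,\theta^{-1}(t_0^2+h),\qquad x\in\RR,\ h>0.
\end{equation}

In higher dimension the convex log-Sobolev and Poincar\'e inequalities are known to be equivalent to weak transport-entropy inequalities and to concentration properties of all the powers $\mu^{\otimes N}$, see \cite{GRST,GRS,AS19}. A description in terms of $\mu$ itself was asked for in \cite[Question~3]{SS} and, for the Poincar\'e inequality, in \cite[Remark~1.6]{AS19}. We give such a description for every $n$ and every cost.

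For $h>0$ the set $B_h=\{H\le h\}$ is a symmetric convex body, so
\[
\|z\|_h=\sup_{q\in B_h}\langle q,z\rangle
\]
is a norm. We write $\dist_h$ for the distance in this norm, and $d_A(x)$ for the Euclidean distance from $x$ to a set $A$. Consider the following outer and inner conditions.
\begin{itemize}
\item $\Out(H,r)$: for every closed convex $K$ with $\mu(K)\ge1/2$ and every $h$ with $0<h\le1+\log(1/\mu(K^c))$,
\begin{equation}\label{eq:O}
\mu\bigl(\dist_h(\cdot,K)>r(h+\sqrt h)\bigr)\le e^{-1-h}\mu(K^c).
\end{equation}
\item $\Inn(H,r)$: for every open convex $K$ with $\mu(K)\le3/4$ and every $h>0$,
\[
\int\min\bigl\{1,\ r^{-2}\dist_h(x,K^c)^2\bigr\}\,d\mu(x)\le h.
\]
\end{itemize}
Throughout, $C$ is a positive universal constant whose value may change.

\begin{theorem}\label{thm:main}
For every cost $H$ and every probability measure $\mu$ on $\RR^n$ the following are equivalent.
\begin{enumerate}[(i)]
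\item $\LS(H,c)$ holds for some $c>0$.
\item $\Out(H,r)$ holds for some $r>0$.
\end{enumerate}
Let $c_*$ be the infimum of the constants in (i), and let $r_*$ be the infimum of those $r$ for which both $\Out(H,r)$ and $\Inn(H,r)$ hold. Then
\[
r_*/720\le c_*\le 80\,r_*.
\]
The condition $\Out(H,r)$ alone gives $c_*\le C\sqrt n\,r$, and the order $\sqrt n$ is optimal.
\end{theorem}

\begin{remark}
For $H(q)=|q|^2$ the inner condition reads $\int d_{K^c}^2\,d\mu\le r^2$. Up to universal constants, the outer one says that
\[
\mu(d_K>t)\le Ce^{-t^2/r^2}\mu(K^c),\qquad t\ge0
\]
(see Theorem~\ref{thm:summary}). It follows that the inequality survives any local rearrangement of mass (Corollary~\ref{cor:perturb}), which was also asked in \cite[Section~5.4]{SS}. Another choice of $H$ characterizes the convex Poincar\'e inequality (Corollary~\ref{cor:poincare}).
\end{remark}

It is natural to ask whether half-spaces suffice in \eqref{eq:O}, that is, whether the inequality can be read off from the laws $\mu_u$ of the linear functionals $\langle u,\cdot\rangle$, $|u|=1$. This depends on the dimension.

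\begin{theorem}\label{thm:marginals}
\begin{enumerate}[(a)]
\item Let $n\le2$. If \eqref{eq:O} holds, in the stated range of $h$, for all closed half-spaces $K$ with $\mu(K)\ge1/2$, then $\Out(H,17r)$ holds.
\item Let $n\le2$ and let $H$ be a radial cost equal to $|q|^2/4$ near the origin. Write its Legendre transform as $\theta(|\cdot|)$ and put $\theta^{-1}(s)=\sup\{t:\theta(t)\le s\}$. Then $\LS(H,c)$ holds for some $c$ if and only if there is $b>0$ such that, for all unit vectors $u$,
\begin{equation}\label{eq:U}
U_{\mu_u}(x+h)-U_{\mu_u}(x)\le\tfrac1b\,\theta^{-1}(1+h),\qquad x\ge0,\ 0<h\le1+x.
\end{equation}
\item For $n\ge3$ there is a measure $\mu$ such that every $\mu_u$ satisfies $\LS(|\cdot|^2,C)$, but $\mu$ satisfies $\LS(H,c)$ for no cost $H$ and no $c$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (b) is new also for $n=1$, since \eqref{eq:scaling} is not assumed. In this generality the restriction $h\le1+x$ cannot be dropped. Indeed, let $\theta$ be finite and let $U_\mu$ be the odd function with derivative $\theta^{-1}(1+x)/(1+x)$ for $x>0$. As $\theta^{-1}(s)/s$ is non-increasing, \eqref{eq:U} holds. If \eqref{eq:SS} holds too, then for some $M$ and all $s,\lambda\ge1$,
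\[
\theta^{-1}(s)\log\lambda\le U_\mu(\lambda s-1)\le M\theta^{-1}(\lambda s).
\]
This forces $\theta(2t)\le e^{2M}\theta(t)$ for large $t$. Hence \eqref{eq:SS} is not a necessary condition when $\theta$ is not doubling, for instance when $H(q)$ grows like $|q|\log|q|$.
\end{remark}

The same method applies to the weak transport-entropy inequalities $\Tb^-$, $\Tb^+$ and $\Tb$ of \cite{GRST}, which are recalled in Section~\ref{sec:prelim}. The first governs the upper tails of convex functions, and the second governs the lower tails.

\begin{theorem}\label{thm:transport}
Let $\theta:[0,\infty)\to[0,\infty)$ be convex with $\theta(t)=t^2$ on $[0,1]$, and let $\mu$ have a finite first moment. In each item below, either of the two statements with parameter $a>0$ implies the other one with parameter $a/C$.
\begin{enumerate}[(a)]
\item The inequality $\Tb^-(\theta(a\cdot))$, and the pair of conditions
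\begin{align*}
\int e^{\theta(ad_K)}d\mu&\le\frac1{\mu(K)}&&\text{for closed convex $K$ with }\mu(K)\ge\tfrac12,\\
a^2\int d_{K^c}^2\,d\mu&\le1&&\text{for open convex $K$ with }\mu(K)\le\tfrac34.
\end{align*}
\item The inequality $\Tb^+(\theta(a\cdot))$, and the condition $\int\theta(ad_K)\,d\mu\le\log(1/\mu(K))$ for all closed convex $K$.
\item The inequality $\Tb(\theta(a\cdot))$, and the condition $\int e^{\theta(ad_K)}d\mu\le1/\mu(K)$ for all closed convex $K$.
\end{enumerate}
\end{theorem}

For $\theta(t)=t^2$ the condition in (c) is Talagrand's convex distance inequality \cite{Tal}. Its necessity is classical \cite{Mau}. The point is that it is sufficient, although it is imposed on $\mu$ alone and not on the powers of $\mu$. The next corollary settles Questions~1 and~2 of \cite{SS}.

\begin{corollary}\label{cor:plusminus}
Let $\theta$ and $\mu$ be as in Theorem~\ref{thm:transport}.
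\begin{enumerate}[(a)]
\item $\Tb^-(\theta(a\cdot))$ implies $\Tb(\theta(a'\cdot))$ with
\[
a'=\frac{\theta^{-1}(\log(n+1))}{C\sqrt n}\,a .
\]
If $\theta(t)\le t^2$ for all $t$, then this is optimal up to the value of $C$.
\item Let $\theta(t)=t^2$. Then $\Tb^+(\theta(a\cdot))$ holds for some $a>0$ if and only if $\mu$ satisfies the convex Poincar\'e inequality and $\int e^{\eps|x|^2}d\mu<\infty$ for some $\eps>0$. There is such a measure on $\RR$ which satisfies $\Tb^-(\theta(a\cdot))$ for no $a>0$.
\end{enumerate}
\end{corollary}

\begin{remark}
For quadratic-linear $\theta$, the implication in (a) with some dimension-dependent constant is due to Adamczak and Strzelecki \cite{AS19}. They expected that the dependence on $n$ could be removed \cite[Remark~1.4]{AS19}. The optimality statement shows that it cannot.
\end{remark}

\begin{remark}
If $\theta(t)=t^2$ only on $[0,t_0]$, where $t_0<1$, one can apply the last two results to $\theta(t_0t)/t_0^2$. This function lies between $\theta(t_0t)$ and $\theta(t/t_0)$, so only the constants change.
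\end{remark}

For necessity we test the inequalities with distances to convex sets, which take the place of the functions $(x-y)_+$ used on the line in \cite{FMNW,SS}. For sufficiency we use a good-$\lambda$ argument, in the sense of Burkholder and Gundy \cite{BuG}, on the sublevel sets of a convex function. Norms similar to $\|\cdot\|_h$ appear in \cite{ABW}.

Section~\ref{sec:prelim} collects the preliminaries. Sections~\ref{sec:LS}, \ref{sec:half} and~\ref{sec:transport} deal with the log-Sobolev inequality, with half-spaces, and with transport inequalities, respectively. In Section~\ref{sec:summary} we complete the proof of Theorem~\ref{thm:main} and derive the corollaries.

\section{A reminder of convex distances and weak transport costs}
\label{sec:prelim}

The symbols $\EE$, $\Var$, $\Ent$ refer to $\mu$. We write $t_\pm=\max\{\pm t,0\}$,
\[
\omega(t)=\min\{t,t^2\}\quad(t\ge0),\qquad \Psi(t)=e^t-1-t\quad (t\in\RR).
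\]
Let $Y$ have variance $\sigma^2$ and put $m=\EE Y+2\sigma$. The Cauchy--Schwarz and Chebyshev inequalities give
\begin{gather}
\mu(Y=0)\EE Y^2\le\sigma^2,\label{eq:V1}\\
\EE(m-Y)^2=5\sigma^2,\qquad\text{and}\qquad m\ge y\ \text{ whenever }\ \mu(Y\ge y)\ge\tfrac14.\label{eq:V2}
\end{gather}

\subsection{Distances to convex sets}
Fix a norm, with distance $\dist$ and dual unit ball $B^*$. For $\|\cdot\|_h$ we have $B^*=B_h$. The distance to a convex set is a convex $1$-Lipschitz function. So is the signed distance
\[
s_K(x)=\sup_{q\in\partial B^*}\Bigl(\langle q,x\rangle-\sup_{y\in K}\langle q,y\rangle\Bigr)
\]
of an open convex set $K\ne\emptyset,\RR^n$, and $(s_K)_-=\dist(\cdot,K^c)$. In particular the inner parallel sets of $K$ are convex.

Convex Lipschitz minorants, as in part (b) below, are a known tool; cf.\ \cite{BNT,AS19}.

\begin{lemma}\label{lem:convex}
Let $f:\RR^n\to\RR$ be convex and let $A\neq\emptyset$ be a set at each point of which $f$ has a subgradient in $B^*$.
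\begin{enumerate}[(a)]
\item If $f\le t$ on a set $K$, then $f\le t+\dist(\cdot,K)$ on $A$.
\item If $f\ge0$ on $A$, then there is an open convex set $K$, disjoint from $A$, such that $f_-\le\dist(\cdot,K^c)$ on $\RR^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\tilde f$ be the supremum of the corresponding tangent affine functions. It is convex and $1$-Lipschitz, and $\tilde f\le f$ with equality on $A$. This gives (a). In (b) take $K=\{\tilde f<0\}$.
\end{proof}

\subsection{Weak transport-entropy inequalities}
Let $\theta:[0,\infty)\to[0,\infty)$ be convex and unbounded, with $\theta(0)=0$. For probability measures with finite first moments put
\[
\calTbar_\theta(\mu_2|\mu_1)=\inf\int\theta\Bigl(\Bigl|x-\int y\,p(x,dy)\Bigr|\Bigr)\mu_1(dx),
\]
where the infimum runs over the Markov kernels $p$ which send $\mu_1$ to $\mu_2$. The inequalities $\Tb^-(\theta)$ and $\Tb^+(\theta)$ state that $\calTbar_\theta(\mu|\nu)$ and $\calTbar_\theta(\nu|\mu)$, respectively, are at most $\int\log\frac{d\nu}{d\mu}d\nu$ for all $\nu\ll\mu$ with a finite first moment. Their conjunction is denoted by $\Tb(\theta)$. We only need their dual forms. Let
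\[
Qf(x)=\inf_{y\in\RR^n}\{f(y)+\theta(|x-y|)\}.
\]

\begin{proposition}[{\cite{GRST,GRSST}; see \cite[Section~2.2]{AS19} for this form}]\label{prop:dual}
A measure $\mu$ with a finite first moment satisfies $\Tb^-(\theta)$ if and only if $\EE e^{Qf}\le e^{\EE f}$ for all convex Lipschitz $f$ bounded from below. It satisfies $\Tb^+(\theta)$ if and only if $\EE e^{-f}\le e^{-\EE Qf}$ for all such $f$.
\end{proposition}

The operator $Q$ preserves this class of functions. Moreover, $Q\circ Q$ is the operator associated with the function $2\theta(\cdot/2)$.

\section{Equivalence of the convex log-Sobolev inequality\\ and the conditions on convex sets}
\label{sec:LS}

This section is devoted to the following quantitative statement.

\begin{proposition}\label{prop:LS}
Let $H$ be a cost on $\RR^n$.
\begin{enumerate}[(a)]
\item $\LS(H,c)$ implies $\Out(H,720c)$ and $\Inn(H,80c)$.
\item $\Out(H,r)$ and $\Inn(H,r)$ together imply $\LS(H,80r)$.
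\item $\Out(H,r)$ implies $\Inn(H,C\sqrt n\,r)$.
\end{enumerate}
\end{proposition}

Replacing $H$ by $H(\kappa\cdot)$ divides both $c$ and $r$ by $\kappa$. We may therefore take $c=1$ in (a), and $r=1$ in (b) and (c). An outer parallel set of $K$ is convex and has a smaller complement, so \eqref{eq:O} can be iterated: for the same $K$ and $h$,
\begin{equation}\label{eq:iter}
\mu\bigl(\dist_h(\cdot,K)>kr(h+\sqrt h)\bigr)\le e^{-k(1+h)}\mu(K^c),\qquad k=1,2,\dots
\end{equation}

\begin{lemma}\label{lem:test}
Assume $\LS(H,1)$. Let $\vphi$ be convex and $1$-Lipschitz for $\|\cdot\|_h$, and let $0<\lambda\le1$. Then $e^{\lambda\vphi}$ is integrable and
\[
\Var(e^{\lambda\vphi/2})\le\Ent(e^{\lambda\vphi})\le\lambda h\EE e^{\lambda\vphi}\indbr{\vphi>\inf\vphi}.
\]
\end{lemma}

\begin{proof}
Let $\vphi_\eps$ be the convolution of $\max\{\vphi,\inf\vphi+2\eps\}$ with a smooth probability density supported in $\{\|z\|_h\le\eps\}$. This function is smooth and convex, and $|\vphi_\eps-\vphi|\le3\eps$. Its gradient belongs to $B_h$ and vanishes on $\{\vphi=\inf\vphi\}$. Hence $H(\lambda\nabla\vphi_\eps)\le\lambda h\indbr{\vphi>\inf\vphi}$. Applying $\LS(H,1)$ to $\lambda\vphi_\eps$ and using Fatou's lemma, we obtain the integrability and the second inequality. The first one is standard: if $Y>0$ and $\EE Y^2=1$, then
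\[
\EE Y^2\log Y^2\ge2\EE(Y^2-Y)\ge1-(\EE Y)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LS} (a)]
We begin with the outer condition. Let $K$ and $h$ be as in \eqref{eq:O}, and put $\vphi=\dist_h(\cdot,K)$ and $p=\mu(K^c)$. We may assume $p>0$.

Suppose that $h\le5$. Take $\lambda=1/40$ and $Y=e^{\lambda\vphi/2}$. By \eqref{eq:V1} and Lemma~\ref{lem:test},
\[
\tfrac12\EE(Y-1)^2\le\lambda h\EE Y^21_{K^c}\le2\lambda h\bigl(\EE(Y-1)^2+p\bigr).
\]
As $\lambda h\le1/8$, we get $\EE(Y-1)^2\le8\lambda hp$. Since $Y-1\ge\lambda\vphi/2$, this gives $\EE\vphi^2\le1280hp$. Therefore $\mu(\vphi>720\sqrt h)\le e^{-6}p\le e^{-1-h}p$.

Suppose now that $h>5$, and recall that $p\le e^{1-h}$. For $\lambda\in[0,1/2]$ let $M=M(\lambda)=\EE e^{\lambda\vphi}1_{K^c}$, so that $1\le\EE e^{\lambda\vphi}\le1+M$. If $M\le1$, then Lemma~\ref{lem:test} and Jensen's inequality on $K^c$ yield
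\[
\lambda hM\ge\Ent(e^{\lambda\vphi})\ge M\log\frac Mp-(1+M)\log(1+M)\ge M\log\frac M{4p}.
\]
Thus $M(\lambda)\le1$ implies $M(\lambda)\le4pe^{h/2}\le4e^{-3/2}<1$. The function $M$ is continuous and $M(0)=p<1$, so it never reaches the value $1$. Hence $M(1/2)\le4pe^{h/2}$, and
\[
\mu(\vphi>4h)\le e^{-2h}M(1/2)\le4e^{-3h/2}p\le e^{-1-h}p .
\]

We turn to the inner condition, in which we may assume $h<1$ and $K\ne\emptyset$. Let $s_K$ be the signed distance for $\|\cdot\|_h$ and let $Y=e^{s_K/80}$. Define $\sigma$ and $m$ as in \eqref{eq:V2}. Since $Y\ge1$ on $K^c$, we have $m\ge1$. Lemma~\ref{lem:test} gives $\sigma^2\le\frac h{40}(\sigma^2+(\EE Y)^2)$, so $\sigma^2\le hm^2/20$. Consequently,
\[
\EE(1-Y)_+^2\le\EE(1-Y/m)^2=5\sigma^2/m^2\le h/4 .
\]
It remains to note that $(1-Y)_+\ge\frac12\min\{1,\dist_h(\cdot,K^c)/80\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LS} (b)]
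Let $f$ be smooth and convex, with $H(80\nabla f)$ bounded. Put $G=H(8\nabla f)$ and $J=\EE Ge^f$. Since $10G\le H(80\nabla f)$, it is enough to show that $e^f$ is integrable and $\Ent(e^f)\le10J$.

Choose $h>\sup G$ and a ball $K$ so large that \eqref{eq:iter} applies. As $h+\sqrt h\le2(1+h)$, the function $\exp(\dist_h(\cdot,K)/8)$ is integrable. By Lemma~\ref{lem:convex}~(a) applied to $8f$, so is $e^f$.

Let $m$ be a median of $f$. We add a constant to $f$ so that
\begin{equation}\label{eq:normal}
\max\{m,\ \log\EE e^f-1\}=0 .
\end{equation}
Let $\Phi(t)=te^t-e^t+1$. Since $z\log z\ge z-1$ and $\Phi(-s)\le\min\{1,s^2\}$ for $s\ge0$,
\[
\Ent(e^f)\le\EE\Phi(f)\le I_++I_-,\qquad I_+=\EE\Phi(f_+),\quad I_-=\EE\min\{1,f_-^2\}.
\]

\emph{Estimate of $I_+$.} Fix $t>0$, and let $K=\{f\le t\}$ and $h=\omega(t)$. By \eqref{eq:normal} we have $\mu(K)\ge1/2$ and $\mu(K^c)\le e^{1-t}$. Thus $h$ lies in the range allowed in \eqref{eq:O}. If $f(x)>2t$ and $G(x)\le h$, then Lemma~\ref{lem:convex}~(a) gives $\dist_h(x,K)>8t\ge4(h+\sqrt h)$. Hence, by \eqref{eq:iter},
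\begin{equation}\label{eq:goodlambda}
\mu(f>2t)\le\mu\bigl(f>2t,\ G>\omega(t)\bigr)+e^{-4(1+\omega(t))}\mu(f>t).
\end{equation}
We integrate \eqref{eq:goodlambda} against $4te^{2t}dt$ over $(0,\infty)$. As $\Phi'(t)=te^t$, the left-hand side gives $I_+$. The last term gives a finite quantity, which is at most $4e^{-3}I_+\le I_+/5$ because $t\le1+\omega(t)$. For the remaining term we split the integral at $t=1$:
\[
\int_0^\infty4te^{2t}\indbr{2t<f,\ \omega(t)<G}\,dt\le e^f\int_0^{\sqrt G}4t\,dt+4G\int_{-\infty}^{f/2}e^{2t}dt=4Ge^f .
\]
It follows that $I_+$ is finite and $I_+\le4J+I_+/5$. Thus $I_+\le5J$.

\emph{Estimate of $I_-$.} By \eqref{eq:normal}, either $\EE e^f=e$ or $m=0$. In the first case the inequality $\Phi(t)\ge e^t-e+1$ shows that $I_+\ge1\ge I_-$. In the second case take any $h>4J$. Then $\mu(f\ge0,\ G>h)\le J/h<1/4$, so the set $A=\{f\ge0,\ G\le h\}$ has measure at least $1/4$. Lemma~\ref{lem:convex}~(b) provides an open convex set $K$ with $\mu(K)\le3/4$ and $8f_-\le\dist_h(\cdot,K^c)$. The inner condition gives $I_-\le h$, and hence $I_-\le4J$. In both cases $I_-\le5J$.
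\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:LS} (c)]
Only $h<1$ needs to be considered. Let $q\in B_h$ and let $m$ be a median of $\langle q,\cdot\rangle$. Applying \eqref{eq:iter} to $\{\langle q,\cdot\rangle\le m\}$ and to $\{\langle q,\cdot\rangle\ge m\}$, we get $\mu(|\langle q,\cdot\rangle-m|>2k\sqrt h)\le e^{-k}$. Thus $\Var\langle q,\cdot\rangle\le Ch$.

By John's theorem \cite{John} for the minimal ellipsoid containing $B_h$, there are $q_i\in B_h$ and $c_i>0$ such that $\sum c_i=n$ and $\|z\|_h^2\le\sum c_i\langle q_i,z\rangle^2$ for all $z$. If $\mu(K^c)\ge1/4$, then
\[
\EE\dist_h(\cdot,K^c)^2\le4\iint\|x-y\|_h^2\,d\mu(x)d\mu(y)\le Cnh.\qedhere
\]
\end{proof}

\section{Equivalence of the conditions on convex sets\\ and on half-spaces}
\label{sec:half}

Here we prove Theorem~\ref{thm:marginals}. The positive part rests on a covering argument.

\begin{lemma}\label{lem:plane}
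Let $K\subset\RR^2$ be non-empty, closed and convex, and let $t>0$, $0<\delta\le1/2$. If $\mu(d_P>t)\le\delta\mu(P^c)$ for every closed half-plane $P\supset K$, then
\[
\mu(d_K>3t)\le16\,\delta\mu(K^c).
\]
\end{lemma}

\begin{proof}
Let $\psi(x,u)=\langle u,x\rangle-\sup_{y\in K}\langle u,y\rangle$, so that $d_K(x)=\sup_{|u|=1}\psi(x,u)$ for $x\notin K$. For $s\ge0$ put $I_x(s)=\{u\in S^1:\psi(x,u)>s\}$. This is the trace on $S^1$ of the convex cone $\{w:\psi(x,w)>s|w|\}$, which does not contain the origin. Hence $I_x(s)$ is an arc of length at most $\pi$, possibly empty.

Let $A\subset\{d_K>3t\}$ be compact. Choose a finite cover of $A$ by open half-planes $\{\psi(\cdot,u_i)>t\}$, $u_i\in S^1$, from which no member can be removed. We claim that every point $y$ belongs to at most eight of the strips $S_i=\{0<\psi(\cdot,u_i)\le t\}$.

We have $y\in S_i$ exactly when $u_i\in I_y(0)\setminus I_y(t)$. This set is a union of at most four arcs of length at most $\pi/2$. Suppose that one of them contains three of the $u_i$, say $u,w,v$ in this order. By minimality there is $x\in A$ with $w\in I_x(t)$ and $u,v\notin I_x(t)$. The arc $I_x(t)$ then lies between $u$ and $v$. It contains a vector $w'$ with $\psi(x,w')>3t$, and $w'=\alpha u+\beta v$ with $\alpha,\beta\ge0$, $\alpha+\beta\le\sqrt2$. Now $\langle u,x-y\rangle=\psi(x,u)-\psi(y,u)\le t$, and the same holds for $v$. Therefore
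\[
3t<\psi(x,w')=\psi(y,w')+\langle w',x-y\rangle\le t+\sqrt2\,t,
\]
a contradiction. The claim follows.

By assumption, $\mu(\psi(\cdot,u_i)>t)\le\frac{\delta}{1-\delta}\mu(S_i)\le2\delta\mu(S_i)$. Since $S_i\subset K^c$, summing over $i$ gives $\mu(A)\le16\delta\mu(K^c)$. We conclude by inner regularity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginals} (a)]
For $n=1$ we add up the estimates for the components of $K^c$. Let $n=2$, and fix $K$ and $h$ as in \eqref{eq:O}. Every closed half-plane containing $K$ satisfies \eqref{eq:iter} with this $h$. By John's theorem there is a Euclidean norm with $|\cdot|\le\|\cdot\|_h\le\sqrt2|\cdot|$. We apply Lemma~\ref{lem:plane} in this norm, with $t=4r(h+\sqrt h)$ and $\delta=e^{-4(1+h)}$. The assertion follows because $12\sqrt2<17$ and $16e^{-3}<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginals} (b)]
Here $B_h$ is a ball of some radius $R(h)$, and $R(h)=2\sqrt h$ for small $h$. The standard inequalities for conjugate Young functions give $h\le R(h)\theta^{-1}(h)\le2h$. Since $\theta^{-1}$ is concave and non-decreasing, the ratio of $(h+\sqrt h)/R(h)$ to $\theta^{-1}(1+h)$ is bounded away from $0$ and $\infty$. By part (a) and Proposition~\ref{prop:LS}, the log-Sobolev inequality is thus equivalent to the existence of $r$ such that, for all $\nu=\mu_u$,
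\begin{equation}\label{eq:halfline}
\nu\bigl((y+r\theta^{-1}(1+h),\infty)\bigr)\le e^{-1-h}\nu((y,\infty))
\end{equation}
whenever $\nu((y,\infty))\le1/2$ and $0<h\le1-\log\nu((y,\infty))$.

For $x\ge0$ we have $U_\nu(x)\le y$ if and only if $\nu((y,\infty))\le e^{-x}/2$. Hence \eqref{eq:halfline} with $y=U_\nu(x)$ gives \eqref{eq:U} with $b=1/r$. Conversely, assume \eqref{eq:U} and let $\nu((y,\infty))=e^{-x}/2$ with $x\ge0$. For $h$ as in \eqref{eq:halfline} we have $(1+h)/3\le1+x$. Three steps of length $(1+h)/3$ give $U_\nu(x+1+h)\le y+\frac6b\theta^{-1}(1+h)$, which is \eqref{eq:halfline} with $r=6/b$.
\end{proof}

The counterexample is built from the following blocks.

\begin{lemma}\label{lem:block}
For every $M>0$ there are a finite compactly supported measure $\nu$ on $\RR^3$ and a closed convex set $K\supset\{|x|\le M\}$ such that $\nu(d_K>M)\ge\frac12\nu(K^c)>0$ and
\begin{equation}\label{eq:good}
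\nu(\langle u,\cdot\rangle>s+t)\le2e^{-t^2/2}\nu(\langle u,\cdot\rangle>s),\qquad|u|=1,\ s,t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
Choose an integer $N$ with $\ell:=\sqrt{\log N}\ge3M$, and then $R\ge2M$ with $R(1-\cos\frac\pi N)\ge\ell$. Put $w=e^{-R^2}$, $v=Re_3$, $v'=(R+\ell)e_3$, and
\[
y_k=R\bigl(\cos\tfrac{\pi k}N,\sin\tfrac{\pi k}N,0\bigr)\quad(k\in\mathbb Z/2N\mathbb Z),\qquad z_j=\tfrac12(y_{2j}+v')\quad(1\le j\le N).
\]
Let $\xi_1,\xi_2$ be non-negative random variables with tail functions
\[
T_1(s)=e^{-s^2}\indbr{s<R},\qquad T_2(s)=e^{-\min\{s,R\}^2-(s-R)_+^2}\indbr{s<R+\ell}.
\]
Let $\rho$ be the sum of the laws of the $2N$ vectors $\xi_1y_k/R$ and of $\xi_2e_3$. Since $T_i(s+t)\le e^{-t^2/2}T_i(s)$, the measure $\rho$ satisfies \eqref{eq:good} without the factor $2$. It gives mass $w$ to each $y_k$, mass $w$ to the segment $(v,v']$, and mass $w/N$ to $v'$. Define
\[
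\nu=\rho+\eta,\qquad\eta=\frac wN\sum_{j=1}^N\delta_{z_j}.
\]

To obtain \eqref{eq:good} it suffices to show that $\eta(P)\le\rho(P)$ for every open half-space $P$ which does not contain $0$. If $P$ contains $v$ or some $y_k$, then $\rho(P)\ge w\ge\eta(P)$. Otherwise $P$ misses the convex hull of $0$, $v$ and the $y_k$. For $i\ne j$ this hull contains
\[
\frac{z_i+z_j}2=\frac{R+\ell}{2R}\,v+\frac12\cos\frac{\pi(i-j)}N\,y_{i+j},
\]
by the choice of $R$ and because $-y_k=y_{k+N}$. So $P$ contains at most one $z_j$. If it contains one, then it also contains $v'$, and $\rho(P)\ge w/N=\eta(P)$.

Finally, let $K=\{F\le R\}$, where $F(x)=(x_1^2+x_2^2)^{1/2}+x_3$. The function $F$ is convex and $\sqrt2$-Lipschitz, and $F(z_j)=R+\ell/2$. Hence $K\supset\{|x|\le M\}$ and $d_K(z_j)>M$. As $\rho(K^c)=\eta(K^c)=w$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:marginals} (c)]
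It is enough to treat $n=3$, since $\RR^3$ embeds in $\RR^n$ and one can use the sets $K\times\RR^{n-3}$. Choose blocks $(\nu_j,K_j)$ inductively, with $M_j\ge j$ so large that $K_j$ contains the supports of $\nu_1,\dots,\nu_{j-1}$. Let $\mu=\eps_0\delta_0+\sum_{j\ge1}\eps_j\nu_j$ be a probability measure with $\eps_0>1/2$, where the weights $\eps_j>0$ decrease so fast that
\[
\sum_{i>j}\eps_i\nu_i(\RR^3)\le\tfrac12\eps_j\nu_j(K_j^c),\qquad j\ge1.
\]
The measure $\mu$ satisfies \eqref{eq:good}, and a half-space of measure at most $1/2$ does not contain $0$. Hence every $\mu_u$ satisfies $\Out(|\cdot|^2,2)$, and so also $\LS(|\cdot|^2,C)$. On the other hand, $\mu(d_{K_j}>j)\ge\frac13\mu(K_j^c)>0$ for all $j$. Since $1/3>e^{-2}$, this contradicts \eqref{eq:O} with $h=1$, whatever $H$ and $r$ are.
\end{proof}

\section{Equivalence of the weak transportation inequalities\\ and the convex distance inequalities}
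\label{sec:transport}

In this section $\theta$ and $\mu$ are as in Theorem~\ref{thm:transport}. By dilating $\mu$ we may give $a$ any convenient value. Convexity yields, for $t\ge0$ and $L\ge1$,
\begin{equation}\label{eq:theta}
\theta(t)\ge2t-1,\qquad\theta(t)\le\frac{\theta(Lt)}L,\qquad e^{\theta(t)}-1\le\frac{e^{\theta(Lt)}-1}L .
\end{equation}

\begin{proposition}\label{prop:nec}
\begin{enumerate}[(a)]
\item Assume $\Tb^-(\theta)$. Then $\Var\vphi\le1/2$ for convex $1$-Lipschitz $\vphi$. Moreover, $\EE e^{\theta(d_K/24)}\le1/\mu(K)$ for closed convex $K$ with $\mu(K)\ge1/2$, and $\EE d_{K^c}^2\le5/2$ for open convex $K$ with $\mu(K)\le3/4$.
\item $\Tb^+(\theta)$ implies $\EE\theta(d_K)\le\log(1/\mu(K))$ for closed convex $K$.
\item $\Tb(\theta)$ implies $\EE e^{\theta(d_K/2)}\le1/\mu(K)$ for closed convex $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (b) and (c) take $f=kd_K$ and let $k\to\infty$ in the inequalities $e^{\EE Qf}\le1/\EE e^{-f}$ and $\EE e^{QQf}\le e^{\EE Qf}\le1/\EE e^{-f}$, respectively.

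We prove (a). Let $\vphi$ be convex, $1$-Lipschitz and bounded from below, with $\EE\vphi=0$. For $0<\eps\le2$ the function $g=Q(\eps\vphi)$ satisfies $0\le\eps\vphi-g\le\frac{\eps^2}4\indbr{\vphi>\inf\vphi}$. Proposition~\ref{prop:dual} gives $\EE\Psi(g)\le-\EE g$. Dividing by $\eps^2$ and using Fatou's lemma, we obtain
\[
\Var\vphi\le\tfrac12\mu(\vphi>\inf\vphi).
\]
Truncation removes the assumption that $\vphi$ is bounded from below. Taking $\vphi=s_K$ and using \eqref{eq:V2}, we get the bound on $\EE d_{K^c}^2$.

Let now $K$ be closed and convex with $p=\mu(K^c)\le1/2$. By \eqref{eq:V1} we have $\EE d_K^2\le p$, and so $\EE d_K\le p$. Fix $t\ge4$, put $s=\theta(t/2)\ge3$, and let $f=2sd_K/t$. Then $\EE f\le sp/2\le s/4$ and $Qf\ge0$. If $d_K(x)>t$, then every $y$ satisfies $d_K(y)\ge t/2$ or $|x-y|\ge t/2$, so $Qf(x)\ge s$. Therefore
\[
(e^s-1)\mu(d_K>t)\le e^{\EE f}-1\le\tfrac12spe^{s/4}.
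\]
For $s\ge3$ this gives $\mu(d_K>t)\le pe^{-s/2}\le pe^{-\theta(t/4)}$. As $\theta(t/4)\le1$ for $t\le4$, we have $\mu(d_K>t)\le pe^{1-\theta(t/4)}$ for all $t>0$. Integration yields $\EE(e^{\theta(d_K/4)/2}-1)\le ep$. By \eqref{eq:theta}, $\EE e^{\theta(d_K/24)}\le1+p\le1/\mu(K)$.
\end{proof}

The condition in Theorem~\ref{thm:transport}~(b) also controls inner parallel sets. Let $K$ be open and convex with $\mu(K)\le3/4$. The closed convex set $\{d_{K^c}\ge t\}$ is at distance at least $t$ from $K^c$. Applying the condition to this set, we get
\begin{equation}\label{eq:innertail}
\mu(d_{K^c}\ge t)\le e^{-\theta(at)/4}\le e^{1/4-at/2},\qquad t>0 .
\end{equation}

\begin{proposition}\label{prop:suf}
There is a universal constant $L$ with the following property. The conditions on convex sets in Theorem~\ref{thm:transport}~(a) and (b), taken with $a=L$, imply $\Tb^-(\theta(\cdot/2))$ and $\Tb^+(\theta(\cdot/2))$, respectively.
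\end{proposition}

\begin{proof}
Let $L\ge18$. Let $f$ be convex, Lipschitz and bounded from below, and put
\[
u=Qf,\quad g=Qu,\quad D=f-u\ge0,\quad D_1=\min\{D,1\},\quad\delta=\EE D_1 .
\]
By Proposition~\ref{prop:dual} it is enough to prove $\EE e^g\le e^{\EE f}$ in case (a), and $\EE e^{-f}\le e^{-\EE g}$ in case (b). Adding a constant to $f$ changes neither these inequalities nor $D$. Until the last step we assume that $0$ is a median of $u$.

\emph{Step 1: estimates common to both cases.} If $q$ is a subgradient of $u$ at $x$, then $u(x)+\langle q,z\rangle\le u(x+z)\le f(x)+\theta(|z|)$. Taking $z$ in the direction of $q$, with $|z|=\min\{1,|q|/2\}$, we find
\begin{equation}\label{eq:grad}
\omega(|q|/2)\le D(x).
\end{equation}
In both cases, every closed convex $K$ with $\mu(K)\ge1/2$ satisfies
\begin{equation}\label{eq:common}
\EE\theta(Ld_K)\le2\mu(K^c),\qquad\text{and hence}\qquad\mu(d_K>9/L)\le\tfrac18\mu(K^c).
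\end{equation}

Let $\eta=18/L\le1$ and $v=\min\{u,\eta\}$, and fix $0<s<\eta$. Suppose that $u(x)>2s$ and $\eta^2D_1(x)<s^2$. Then $|q|\le Ls/9$ by \eqref{eq:grad}. By Lemma~\ref{lem:convex}~(a), the point $x$ is at distance greater than $9/L$ from $\{u\le s\}$. Thus
\[
\mu(u>2s)\le\mu(\eta^2D_1\ge s^2)+\tfrac18\mu(u>s).
\]
Integrating against $2s\,ds$ over $(0,\eta)$ gives $\frac14\EE v_+^2\le\eta^2\delta+\frac18\EE v_+^2$. With $K_0=\{u\le\eta\}$ we therefore have
\begin{equation}\label{eq:upper}
\EE v_+^2\le8\eta^2\delta,\qquad\mu(K_0^c)\le8\delta,\qquad g\le v+\theta(d_{K_0}).
\end{equation}
The last inequality is immediate from the definition of $Q$.

Next, let $h>0$ be such that $\mu(D>h)\le1/4$. By \eqref{eq:grad} and Lemma~\ref{lem:convex}~(b) with $A=\{u\ge0,\ D\le h\}$, there is an open convex set $K$ such that
\begin{equation}\label{eq:lower}
\mu(K)\le\tfrac34,\qquad u_-\le2\max\{h,\sqrt h\}\,d_{K^c}.
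\end{equation}

\emph{Step 2: case (a).} We may use \eqref{eq:lower} with any $h>4\EE D$. Since $\EE d_{K^c}^2\le L^{-2}$, this gives $\EE\omega(u_-)\le4h/L$. Hence $\EE\omega(u_-)\le16\EE D/L$. By the assumption, \eqref{eq:theta} and \eqref{eq:upper}, we also have $\EE(e^{\theta(d_{K_0})}-1)\le16\delta/L$. As $v\le1$,
\[
e^g\le e^v+e\bigl(e^{\theta(d_{K_0})}-1\bigr),\qquad e^v\le1+u+v_+^2+\omega(u_-).
\]
Since $\delta\le\EE D$, for large $L$ we obtain
\[
\EE e^g\le1+\EE u+\tfrac CL\EE D\le1+\EE f\le e^{\EE f}.
\]

\emph{Step 3: case (b) with $\delta\le1/8$.} Now \eqref{eq:lower} applies with any $h\in(4\delta,1)$. By \eqref{eq:innertail}, $\mu(u_->s)\le\exp\bigl(\frac14-\frac{Ls}{4\sqrt h}\bigr)$. Integrating against $(e^s-1)ds$ and letting $h\to4\delta$, we get $\EE\Psi(u_-)\le C\delta/L^2$. Moreover, $\EE g\le\EE v+16\delta/L$ by \eqref{eq:common} and \eqref{eq:upper}. As $f\ge v+D$ and $v\le1$,
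\[
e^{-f}\le e^{-v}-e^{-1}(1-e^{-D})\le1-v+v_+^2+\Psi(u_-)-\tfrac15D_1 .
\]
For large $L$ this gives $\EE e^{-f}\le1-\EE g+C\delta/L-\delta/5\le e^{-\EE g}$.

\emph{Step 4: case (b) with $\delta>1/8$.} Here we normalize $f$ by $\EE u=0$ instead. Since $g\le u$, it suffices to show that $\EE e^{-f}\le1$. If $K=\{f\le-t\}$ is non-empty, then $u\le-t+\theta(d_K)$, and hence $t\le L^{-1}\log(1/\mu(K))$. Thus $\mu(f\le-t)\le e^{-Lt}$ and $\EE e^{f_-}\le1+1/(L-1)$.

Let $\beta=1/32$. We claim that $\mu(f>\beta)\ge\beta$. Otherwise \eqref{eq:common} with $K=\{f\le\beta\}$ gives $\EE u_-=\EE u_+\le\beta+\EE\theta(d_K)\le2\beta$. Since $D_1\le\indbr{f>\beta}+\beta+u_-$, we would get $\delta\le4\beta=1/8$, a contradiction. Therefore, for large $L$,
\[
\EE e^{-f}\le1+\frac1{L-1}-\beta(1-e^{-\beta})\le1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transport}]
Propositions~\ref{prop:nec} and~\ref{prop:suf} give everything except the sufficiency of the condition in (c). By Jensen's inequality this condition implies the one in (b). Then \eqref{eq:innertail} gives $a^2\EE d_{K^c}^2\le16$ for open convex $K$ with $\mu(K)\le3/4$. So both conditions in (a) hold with $a/4$ in place of $a$.
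\end{proof}

\section{Summary}
\label{sec:summary}

\subsection{Proof of the main result and dependence of constants on the dimension}
Both optimality statements come from one example. Let $\gamma$ be the standard Gaussian measure on $\RR^n$ and let
\[
\mu_\eps=(1-\eps)\gamma+\eps\delta_0,\qquad0<\eps\le1/8 .
\]

\begin{lemma}\label{lem:example}
We have $\int(e^{d_K^2/4}-1)\,d\mu_\eps\le3\mu_\eps(K^c)$ for closed convex $K$ with $\mu_\eps(K)\ge1/2$, and $\int d_{K^c}^2\,d\mu_\eps\le8+8\eps n$ for open convex $K$ with $\mu_\eps(K)\le3/4$.
\end{lemma}

\begin{proof}
In the first case $\gamma(K^c)\le\frac87\mu_\eps(K^c)\le\frac47$. The integrand is convex, so by Jensen's inequality the integral does not decrease when $\mu_\eps$ is replaced by $\gamma$. Maurey's inequality $\int e^{d_K^2/4}d\gamma\le1/\gamma(K)$ from \cite{Mau} then bounds it by $\gamma(K^c)/\gamma(K)\le3\mu_\eps(K^c)$.

In the second case $\gamma(K^c)\ge1/8$. The Gaussian Poincar\'e inequality and \eqref{eq:V1} give $\int d_{K^c}^2d\gamma\le8$. Moreover, $d_{K^c}(0)^2\le8\int|x|^2d\gamma=8n$.
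\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In view of Proposition~\ref{prop:LS}, only the optimality of $\sqrt n$ remains. By Lemma~\ref{lem:example} the measure $\mu=\mu_{1/8}$ satisfies $\Out(|\cdot|^2,C)$. Suppose that it satisfies $\LS(|\cdot|^2,c)$. Applying \eqref{eq:LS} to $sf$ and letting $s\to0$ gives $\Var f\le2c^2\EE|\nabla f|^2$ for smooth convex Lipschitz $f$. After smoothing, $2c^2\ge\Var|x|\ge7n/64$, where the last step is \eqref{eq:V1}.
\end{proof}

\subsection{Relation to the convex Poincar\'e inequality}
This inequality states that $\Var f\le A\EE|\nabla f|^2$ for all smooth convex Lipschitz $f$.

\begin{corollary}\label{cor:poincare}
The convex Poincar\'e inequality holds for some $A$ if and only if there is $r>0$ such that
\[
\mu(d_K>r)\le\tfrac12\mu(K^c)\qquad\text{for closed convex $K$ with }\mu(K)\ge\tfrac12 .
\]
Up to a universal factor, the best $A$ is the infimum of $r^2$ over those $r$ which in addition satisfy $\EE d_{K^c}^2\le r^2$ for open convex $K$ with $\mu(K)\le3/4$.
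\end{corollary}

\begin{proof}
Assume the Poincar\'e inequality. Smoothing as in Lemma~\ref{lem:test} gives $\Var\vphi\le A\mu(\vphi>\inf\vphi)$ for convex $1$-Lipschitz $\vphi$. By \eqref{eq:V1} and \eqref{eq:V2}, for the two classes of sets we get, respectively,
\begin{equation}\label{eq:poincare}
\EE d_K^2\le2A\mu(K^c),\qquad\EE d_{K^c}^2\le5A .
\end{equation}
So $r^2=5A$ will do.

Conversely, consider the cost of Bobkov and Ledoux \cite{BL}: $H(q)=|q|^2$ for $|q|\le1$ and $H(q)=\infty$ otherwise. Then $\|\cdot\|_h=\min\{1,\sqrt h\}|\cdot|$. Iterating the first condition $\lceil(1+h)/\log2\rceil\le4\max\{1,h\}$ times gives $\Out(H,4r)$. The second condition gives $\Inn(H,r)$. We conclude by Proposition~\ref{prop:LS}, since $\LS(H,c)$ implies the Poincar\'e inequality with $A=2c^2$, as in the preceding proof.
\end{proof}

\subsection{Relation between the two weak transportation inequalities}

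\begin{proof}[Proof of Corollary~\ref{cor:plusminus} (a)]
Let $a=1$, $\ell_n=\log(n+1)$ and $\kappa=\sqrt n/\theta^{-1}(\ell_n)$. By \eqref{eq:theta} we have $\kappa\ge1$. In view of Theorem~\ref{thm:transport}~(b), we have to show that
\begin{equation}\label{eq:goal}
\EE\theta\bigl(d_K/(C\kappa)\bigr)\le\ell,\qquad\text{where }\mu(K)=e^{-\ell},
\end{equation}
for closed convex $K$. For $\ell\le\log2$ this follows from Proposition~\ref{prop:nec}~(a) and Jensen's inequality. Let $\ell>\log2$, and let $m$ be the smallest median of $d_K$. We bound $m$ in two ways.

First, $\frac12\ge\Var d_K\ge\frac12e^{-\ell}m^2$, so $m\le e^{\ell/2}$. If $\ell\le\ell_n$, the concavity of $\theta^{-1}$ gives
\[
\frac m{\theta^{-1}(\ell)}\le\frac{e^{\ell/2}}{\ell}\cdot\frac{\ell_n}{\theta^{-1}(\ell_n)}\le C\frac{e^{\ell_n/2}}{\theta^{-1}(\ell_n)}\le C\kappa .
\]
Second, each coordinate has variance at most $1/2$. So the closed ball $B$ of radius $\sqrt n$ about the barycenter has measure at least $1/2$, and $\EE e^{\theta(d_B/24)}\le2$. Hence $K$ contains a point at which $\theta(d_B/24)\le2\ell$. It follows that $m\le2\sqrt n+48\,\theta^{-1}(\ell)$. Thus $m\le C\kappa\,\theta^{-1}(\ell)$ also for $\ell\ge\ell_n$.

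The convex set $K'=\{d_K\le m\}$ has measure at least $1/2$, so $\EE\theta(d_{K'}/24)\le\log2\le\ell$. Since $d_K\le m+d_{K'}$, the convexity of $\theta$ yields \eqref{eq:goal}.

For optimality take $\mu=\mu_\eps$ with $\eps=1/(8n)$. By Lemma~\ref{lem:example} and Theorem~\ref{thm:transport}~(a), it satisfies $\Tb^-(\theta(\cdot/C))$ whenever $\theta(t)\le t^2$. If it satisfies $\Tb^+(\theta(a'\cdot))$, then Proposition~\ref{prop:nec}~(b) with $K=\{0\}$ gives $\theta(a'\EE|x|)\le\log(8n)\le3\ell_n$. As $\EE|x|\ge\sqrt n/C$, we get $a'\le C/\kappa$.
\end{proof}

The last measure has a bounded convex Poincar\'e constant. Yet the function $|x|$, whose median is of order $\sqrt n$, vanishes with probability $1/(8n)$. So the convex Poincar\'e inequality gives no dimension-free exponential bound for lower tails, which answers a question raised in \cite[Section~2.1]{AS19}.

\begin{proof}[Proof of Corollary~\ref{cor:plusminus} (b)]
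By Theorem~\ref{thm:transport}, we have to decide when there is $M$ such that $\EE d_K^2\le M\log(1/\mu(K))$ for all closed convex $K$. By Corollary~\ref{cor:poincare} and \eqref{eq:poincare}, this requirement for $\mu(K)\ge1/2$ is equivalent to the convex Poincar\'e inequality. Applied to half-spaces, it gives Gaussian tail bounds for the coordinates, and hence the integrability condition. Conversely, let $\EE e^{\eps|x|^2}=S<\infty$. Then $d_K(0)^2\le\eps^{-1}\log(S/\mu(K))$. Since $d_K(x)\le|x|+d_K(0)$, the requirement holds for $\mu(K)\le1/2$.

For the example, let $\mu$ be the image of $\tau$ under the odd map $U$, where $U(x)$, $x\ge0$, is the length of $[0,x]\cap\bigcup_{k\ge1}[k^4,k^4+k]$. This map is $1$-Lipschitz, so $\mu$ inherits the Poincar\'e inequality from $\tau$. Also $U(x)^2\le|x|$, so $\EE e^{x^2/2}<\infty$. However, for $K=(-\infty,U(k^4)]$ we have $\mu(d_K>k/2)=e^{-k/2}\mu(K^c)$. Letting $k\to\infty$, we see that the first condition in Theorem~\ref{thm:transport}~(a) fails for every $a>0$.
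\end{proof}

\subsection{Conditions equivalent to the convex log-Sobolev inequality}
We collect the results for the quadratic cost.

\begin{theorem}\label{thm:summary}
Let $\theta(t)=t^2$ and let $\mu$ be a probability measure on $\RR^n$ with a finite first moment. The following statements, each understood to hold for some positive values of the constants, are equivalent.
\begin{enumerate}[(i)]
\item $\LS(|\cdot|^2,c)$.
\item $\mu(d_K>t)\le Me^{-t^2/r^2}\mu(K^c)$ for $t\ge0$ and closed convex $K$ with $\mu(K)\ge1/2$.
\item $\Tb^-(\theta(a\cdot))$.
\item $\Tb(\theta(a\cdot))$.
\item $\EE e^{a^2d_K^2}\le1/\mu(K)$ for all closed convex $K$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here \eqref{eq:O} reads $\mu(d_K>r(1+\sqrt h))\le e^{-1-h}\mu(K^c)$, so (ii) implies (i). Assume (i), and apply \eqref{eq:O} to successive parallel sets of $K$ with $h=1,2,4,\dots,2^j$. Each value of $h$ is allowed thanks to the preceding steps. We get $\mu(d_K>Cc\,2^{j/2})\le e^{-2^j}\mu(K^c)$, which is (ii) with $M=C$ and $r=Cc$. Integrating this bound and using $\Inn(|\cdot|^2,80c)$, we obtain from Theorem~\ref{thm:transport} that (iii) holds with $a=1/(Cc)$; this last implication is also in \cite{GRST}. Corollary~\ref{cor:plusminus} leads from (iii) to (iv), Theorem~\ref{thm:transport} from (iv) to (v), and Markov's inequality from (v) to (ii).
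\end{proof}

Tracking the constants and tensorizing (iv) as in \cite{Mau,GRST}, we see that $\LS(|\cdot|^2,c)$ implies
\[
\mu^{\otimes N}\bigl(|\vphi-\Med\vphi|\ge t\bigr)\le C\exp\Bigl(-\frac{\log(n+1)}{Cn}\cdot\frac{t^2}{c^2}\Bigr),\qquad t\ge0,
\]
for all $N$ and all convex $1$-Lipschitz $\vphi$ on $(\RR^n)^N$. The case $n=1$ was proved in \cite{SS}.

\begin{corollary}\label{cor:perturb}
Let $X$ and $Y$ be random vectors with laws $\mu$ and $\nu$, such that $|X-Y|\le\rho$ almost surely. If $\mu$ satisfies $\LS(|\cdot|^2,c)$, then $\nu$ satisfies $\LS(|\cdot|^2,C(c+\rho))$.
\end{corollary}

\begin{proof}
For a convex set $K$ let $K_1=\{d_K\le\rho\}$ and $K_2=\{d_{K^c}>\rho\}$. These sets are convex, and $\mu(K_1^c)\le\nu(K^c)$, $\mu(K_2)\le\nu(K)$. Moreover, $d_K(Y)\le2\rho+d_{K_1}(X)$ and $d_{K^c}(Y)\le2\rho+d_{K_2^c}(X)$. So the outer and inner conditions pass from $\mu$ to $\nu$, with $r$ replaced by $r+2\rho$.
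\end{proof}

\subsection{An open question}
We have shown that the loss in Corollary~\ref{cor:plusminus}~(a) is optimal only when $\theta(t)\le t^2$. Our example has Gaussian tails, so it says nothing about faster growing costs. What is the optimal dependence on $n$ when $\theta(t)/t^2\to\infty$?

\begin{thebibliography}{99}

\bibitem{Ad} R.~Adamczak, \emph{Logarithmic Sobolev inequalities and concentration of measure for convex functions and polynomial chaoses}, Bull. Pol. Acad. Sci. Math. \textbf{53} (2005), 221--238.

\bibitem{ABW} R.~Adamczak, W.~Bednorz, and P.~Wolff, \emph{Moment estimates implied by modified log-Sobolev inequalities}, ESAIM Probab. Stat. \textbf{21} (2017), 467--494.

\bibitem{AS15} R.~Adamczak and M.~Strzelecki, \emph{Modified log-Sobolev inequalities for convex functions on the real line. Sufficient conditions}, Studia Math. \textbf{230} (2015), 59--93.

\bibitem{AS19} R.~Adamczak and M.~Strzelecki, \emph{On the convex Poincar\'e inequality and weak transportation inequalities}, Bernoulli \textbf{25} (2019), 341--374. Numbering as in arXiv:1703.01765.

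\bibitem{BG} S.~G. Bobkov and F.~G\"otze, \emph{Discrete isoperimetric and Poincar\'e-type inequalities}, Probab. Theory Related Fields \textbf{114} (1999), 245--277.

\bibitem{BL} S.~G. Bobkov and M.~Ledoux, \emph{Poincar\'e's inequalities and Talagrand's concentration phenomenon for the exponential distribution}, Probab. Theory Related Fields \textbf{107} (1997), 383--400.

\bibitem{BNT} S.~G. Bobkov, P.~Nayar, and P.~Tetali, \emph{Concentration properties of restricted measures with applications to non-Lipschitz functions}, Geometric Aspects of Functional Analysis, Lecture Notes in Math., vol. 2169, Springer, 2017, 25--53.

\bibitem{BuG} D.~L. Burkholder and R.~F. Gundy, \emph{Extrapolation and interpolation of quasi-linear operators on martingales}, Acta Math. \textbf{124} (1970), 249--304.

\bibitem{FMNW} N.~Feldheim, A.~Marsiglietti, P.~Nayar, and J.~Wang, \emph{A note on the convex infimum convolution inequality}, Bernoulli \textbf{24} (2018), 257--270.

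\bibitem{GRS} N.~Gozlan, C.~Roberto, and P.-M. Samson, \emph{From dimension free concentration to the Poincar\'e inequality}, Calc. Var. Partial Differential Equations \textbf{52} (2015), 899--925.

\bibitem{GRSST} N.~Gozlan, C.~Roberto, P.-M. Samson, Y.~Shu, and P.~Tetali, \emph{Characterization of a class of weak transport-entropy inequalities on the line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 1667--1693.

\bibitem{GRST} N.~Gozlan, C.~Roberto, P.-M. Samson, and P.~Tetali, \emph{Kantorovich duality for general transport costs and applications}, J. Funct. Anal. \textbf{273} (2017), 3327--3405.

\bibitem{John} F.~John, \emph{Extremum problems with inequalities as subsidiary conditions}, Studies and Essays Presented to R.~Courant on his 60th Birthday, Interscience, New York, 1948, 187--204.

\bibitem{Mau} B.~Maurey, \emph{Some deviation inequalities}, Geom. Funct. Anal. \textbf{1} (1991), 188--197.

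\bibitem{SS} Y.~Shu and M.~Strzelecki, \emph{A characterization of a class of convex log-Sobolev inequalities on the real line}, Ann. Inst. Henri Poincar\'e Probab. Stat. \textbf{54} (2018), 2075--2091. Numbering as in arXiv:1702.04698.

\bibitem{Tal} M.~Talagrand, \emph{An isoperimetric theorem on the cube and the Kintchine--Kahane inequalities}, Proc. Amer. Math. Soc. \textbf{104} (1988), 905--909.

\end{thebibliography}

\end{document}
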